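\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\A}{\mathbf{A}}
\newcommand{\G}{\mathbf{G}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\Sm}{\mathbf{Sm}}
\newcommand{\Cor}{\mathbf{Cor}}
\newcommand{\PST}{\mathbf{PST}}
\newcommand{\NST}{\mathbf{NST}}
\newcommand{\MCor}{\mathbf{MCor}}
\newcommand{\MPST}{\mathbf{MPST}}
\newcommand{\CI}{\mathbf{CI}}
\newcommand{\RSC}{\mathbf{RSC}}
\newcommand{\ulMCor}{\underline{\mathbf{M}}\mathbf{Cor}}
\newcommand{\Nis}{\mathrm{Nis}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\operatorname{Hom}}
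\newcommand{\uHom}{\operatorname{\underline{Hom}}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ztr}{\Z_{\mathrm{tr}}}
\newcommand{\bcube}{{\overline{\square}}}
\newcommand{\hcube}{h_0^{\bcube}}
\newcommand{\aV}{a^V_{\Nis}}
\newcommand{\tF}{\widetilde{F}}
\newcommand{\tw}[1]{\langle #1\rangle}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Cancellation for reciprocity sheaves]{A short proof of the cancellation
theorem for reciprocity sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the cancellation theorem of Merici and Saito for
reciprocity sheaves, and of its variants for cube-invariant modulus
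(pre)sheaves. The homotopies that interchange two copies of $\G_m$ are replaced
by the transfer along a large power map. The passage from presheaves to sheaves
is made with one explicit polynomial and uses no cohomology.
\end{abstract}

\subjclass[2020]{19E15 (14F42)}
\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Let $k$ be a perfect field. We write $\Sm$ for the smooth separated
$k$-schemes of finite type, $\Cor$ for the category of finite correspondences
between them, and $\PST\supset\NST$ for the presheaves and the Nisnevich sheaves
with transfers. Voevodsky's cancellation theorem \cite{Voe} implies that
twisting by $\G_m$ is fully faithful on the $\A^1$-invariant objects of $\NST$.

Kahn, Saito and Yamazaki \cite{KSY1,KSY2} introduced a larger category
$\RSC_\Nis\subset\NST$, that of reciprocity sheaves, which also contains $\G_a$
and the sheaves of K\"ahler differentials. R\"ulling, Sugiyama and Yamazaki
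\cite{RSY} extended the twists to endofunctors $F\mapsto F\tw n$ of
$\RSC_\Nis$. These come with natural maps $F\otimes\sK^M_n\to F\tw n$, where
$\sK_n^M$ is the Milnor $K$-sheaf. Functoriality and adjunction give, for
$F,G\in\RSC_\Nis$,
\begin{gather*}
\iota_{F,G}:\Hom_{\PST}(F,G)\to\Hom_{\PST}(F\tw1,G\tw1),\\
\lambda^n_F:F\to\uHom_{\PST}(\sK^M_n,F\tw n).
\end{gather*}
Our aim is to give a simpler proof of the main theorem of \cite{MS}.

\begin{thm}[Merici--Saito {\cite[Th.~0.2]{MS}}]\label{thm;main}
For all $F,G\in\RSC_\Nis$ and $n\geq0$, both $\iota_{F,G}$ and $\lambda_F^n$
are isomorphisms.
\end{thm}

The proof in \cite{MS} has three parts. Injectivity comes from Voevodsky's
retractions and from homotopies between them, all with modulus
\cite[\S3]{MS}. Surjectivity comes from homotopies that interchange the factors
of $\G_m\otimes\G_m$ \cite[\S4]{MS}, as it does in \cite{Voe} and in later
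variants such as \cite{AGP}. The passage to sheaves uses a Gysin sequence and
the cohomology of modulus sheaves on $\P^1$ \cite[\S2]{MS}.

We keep a variant of Voevodsky's retraction, without the homotopies, and we
replace the other two parts. Let $T=\A^1-\{0\}$, with coordinate $t$. Before
sheafification, a section of $F\tw1$ over $X\times T$ is a sum of transfers of
symbols $\{a,u\}$ from schemes $Z$ finite over $X\times T$. Write
\[ u=f/g,\qquad f=t^Nu,\quad g=t^N .\]
For large $N$, each of $f$ and $g$ makes $Z$ finite over $X\times T$.
Reciprocity shows that the transfers $f_*$ and $g_*$ of a fixed section differ
by a constant, that is, by a section coming from $X$. Modulo constants we then
have
\[ g_*\{a,u\}=g_*\{a,f\}-g_*\{a,g\}\equiv f_*\{a,f\}-g_*\{a,g\}
   =\{f_*a-g_*a,\,t\},\]
and $f_*a-g_*a$ is itself constant. So the transfer along $t\mapsto t^N$ turns
any section into a symbol $\{a',t\}$ plus a constant. A section given by a
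morphism from $\G_m$ is fixed by this transfer when $N$ is odd, and
surjectivity follows. We have not seen this argument in the literature. To pass
to sheaves, we note that such a section is also fixed by a correspondence that
lands in a prescribed dense open subset.

Theorem \ref{thm;main} is proved without sheaves on modulus pairs. Apart from
formal properties, it uses two facts about reciprocity sheaves: sheafification
preserves reciprocity, and a reciprocity sheaf with zero generic stalks is
zero. Both are also used in \cite{MS}.

The two statements with modulus proved in \cite{MS} follow with little extra
work. The notation is explained in \S\ref{sec;rec} and \S\ref{sec;mod}.

\begin{thm}[{\cite[Th.~3.4 and Th.~0.4]{MS}}]\label{thm;mod}
For $\sF\in\CI$ and $F\in\RSC_\Nis$, the natural maps
\begin{align}
\sF^{sp}&\to\uHom_{\MPST}(\omega^*\G_m,\ \sF\otimes^{sp}_{\CI}\omega^*\G_m),
\label{eq;mod1}\\
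\tF&\to\uHom_{\MPST}(\omega^*\G_m,\ \tF\otimes^{\Nis,sp}_{\CI}\omega^*\G_m)
\label{eq;mod2}
\end{align}
are isomorphisms.
\end{thm}

The paper is arranged as follows.
\begin{itemize}
\item Section \ref{sec;rec} collects the definitions and the results that we
quote, and restates admissibility in terms of valuations.
\item Section \ref{sec;symb} contains elementary lemmas on symbols and on
morphisms from $\G_m$.
\item Section \ref{sec;inj} states cancellation for presheaves and proves its
injectivity half. Section \ref{sec;surj} proves surjectivity.
\item Sections \ref{sec;sheaf} and \ref{sec;mod} deduce Theorems
\ref{thm;main} and \ref{thm;mod}.
\end{itemize}
No result of \cite{MS} is used. Ideas taken from there or from elsewhere are
credited where they occur.

\subsection*{Conventions}
Presheaves are additive, so we assume that schemes in $\Sm$ are connected when
this is convenient. The symbol $\G_m$ denotes the sheaf of units and $T$ the
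scheme $\A^1-\{0\}$. Tensor products are those of presheaves. Sheafification on
$\PST$ is written $\aV$.

\section{Recollection on modulus presheaves with transfers}\label{sec;rec}

We use the following material from \cite{KMSY,KSY2,Sai,RSY}.

\begin{enumerate}
\item A \emph{modulus pair} $\sX=(\overline X,D)$ consists of a separated
$k$-scheme of finite type and an effective Cartier divisor whose complement
$X$, the \emph{interior}, is smooth. It is \emph{proper} if $\overline X$ is.
Every $X\in\Sm$ is the interior of a proper pair. We write $X$ for
$(X,\emptyset)$, and for $\sY=(\overline Y,D')$ we put
\begin{gather*}
\sX\otimes\sY=(\overline X\times\overline Y,\
 D\times\overline Y+\overline X\times D'),\qquad
\sX^{(c)}=(\overline X,cD),\\
\bcube=(\P^1,\infty),\qquad \bcube^{(c)}=(\P^1,c(0+\infty)).
\end{gather*}
The last symbol always denotes this pair, with interior $T$. Let $\sY$ be
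proper. A prime correspondence $Z\in\Cor(X,Y)$ is \emph{admissible} if
$D\geq D'$ on the normalization $\widetilde Z$ of its closure in
$\overline X\times\overline Y$. The admissible ones generate the group
$\ulMCor(\sX,\sY)$. These groups make the proper pairs into a tensor category
$\MCor$.

\item\label{it;omega} $\MPST$ is the closed tensor category of additive
presheaves on $\MCor$. We identify a proper pair with the presheaf it
represents. The functor $\omega^*:\PST\to\MPST$, $\omega^*H(\sX)=H(X)$, is
fully faithful. Its left adjoint $\omega_!$ is exact and monoidal, and
\[\omega_!\sF(X)=\varinjlim_c\sF(\sX^{(c)})\]
for any proper $\sX$ with interior $X$
(\cite[Prop.~1.3.1]{KSY2}, \cite[Lem.~1.4]{Sai}).

\item\label{it;CI} $\CI\subset\MPST$ consists of the $\sF$ for which
$\sF(\sX)\to\sF(\sX\otimes\bcube)$ is always bijective. It is closed under
subobjects and quotients. Its inclusion has the left adjoint
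\[\hcube(\sF)(\sX)=\operatorname{Coker}
\big(i_0^*-i_1^*:\sF(\sX\otimes\bcube)\to\sF(\sX)\big).\]
If $\sF\in\CI$, then $\uHom(\sG,\sF)\in\CI$ for all $\sG$. Hence
$\hcube(\sF\otimes\sG)=\hcube(\sF\otimes\hcube\sG)$ for all $\sF,\sG$
\cite[\S2.1]{KSY2}.

\item\label{it;RSC} Let $\sM$ be a proper pair with interior $M$. For
$S\in\Sm$, the group $\omega_!\hcube(\sM)(S)$ is the quotient of $\Cor(S,M)$ by
the elements $W\circ i_0-W\circ i_1$ with $W\in\ulMCor(S\otimes\bcube,\sM)$.
For $H\in\PST$, we call $\sM$ a \emph{modulus} of $b\in H(M)$ if all these
elements annihilate $b$. The category $\RSC$ consists of the $H$ all of whose
sections have a modulus, and $\RSC_\Nis=\RSC\cap\NST$. It is closed under
subobjects and quotients, and $\omega_!(\CI)=\RSC$. For $F\in\RSC$, let $\tF$
be the largest subobject of $\omega^*F$ that lies in $\CI$. Then
$\omega_!\tF=F$, and $\widetilde{\G}_m=\omega^*\G_m$
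\cite[\S\S2.2--2.3]{KSY2}.

\item\label{it;Saito} We have $\aV(\RSC)\subset\RSC_\Nis$
\cite[Th.~0.1]{Sai}. An object of $\RSC_\Nis$ is zero if its stalk at the
generic point of every $X\in\Sm$ is zero (\cite[Cor.~0.3]{Sai}; see also
\cite[Th.~6]{KSY1}). Applying this to the kernel and the cokernel, we see that
a morphism in $\RSC_\Nis$ is an isomorphism if it is bijective on generic
stalks.

\item\label{it;twist} The twists of $F\in\RSC_\Nis$ are $F\tw0=F$ and
\[F\tw1=\aV\,\omega_!\hcube(\tF\otimes\omega^*\G_m),\qquad
F\tw n=F\tw{n-1}\tw1 .\]
(The definition in \cite{MS} contains a semipurification, which $\omega_!$ does
not see, and a sheafification, which $\omega_!$ turns into $\aV$.) Since
$\omega_!$ is monoidal, there is a natural map $F\otimes\G_m\to F\tw1$, which
is surjective after sheafification. Its iterate
$F\otimes\G_m^{\otimes n}\to F\tw n$ factors through $F\otimes\sK_n^M$, where
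$\sK_n^M\cong\Z\tw n$ is a sheaf quotient of $\G_m^{\otimes n}$
\cite[5.21]{RSY}. The adjoint of the resulting map is, by definition,
$\lambda_F^n$.
\end{enumerate}

We shall check admissibility with valuations. A \emph{valued point} of a
$k$-scheme $X$ is a point $x\in X(E)$, where $E$ is an extension of $k$ with a
valuation $v$, of any rank, that is trivial on $k$. It is \emph{integral} if it
comes from $X(\sO_v)$. Suppose that $X$ is the interior of
$\sX=(\overline X,D)$. If $x$ extends to $\overline X(\sO_v)$, let $|x|_\sX$ be
the valuation of a local equation of $D$. Otherwise let $|x|_\sX=\infty$. This
quantity is additive with respect to $\otimes$, and it is zero exactly when $x$
is integral. For example,
\[|\xi|_{\bcube}=\max(0,-v(\xi)),\qquad |t|_{\bcube^{(c)}}=c\,|v(t)| .\]
The following facts are standard.

\begin{lemma}\label{lem;val}
Let $\sX,\sY$ be modulus pairs with $\sY$ proper, and let $Z\in\Cor(X,Y)$.
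\begin{enumerate}
\item $Z\in\ulMCor(\sX,\sY)$ if and only if $|y|_\sY\leq|x|_\sX$ for every
valued point $(x,y)$ of the support of $Z$.
\item $Z\in\ulMCor(\sX^{(c)},\sY)$ for $c\gg0$.
\item Let $S\in\Sm$ and let $V$ be finite over $S\times T$. Suppose that
$v(t)=0$ at every valued point of $V$ whose image in $S$ is integral. Then $V$
is finite over $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $Z$ is prime. For sufficiency in (1), use the valuations of
the prime divisors of $\widetilde Z$. For necessity, note that $\widetilde Z$
is proper over $\overline X$. So a valued point with $|x|_\sX<\infty$ lifts,
after extending $(E,v)$, to an $\sO_v$-point of $\widetilde Z$, and we pull
back the inequality $D\geq D'$.

For (2), $Z$ is finite over $X$, hence closed in $X\times\overline Y$. Thus on
$\widetilde Z$ the support of $D'$ is contained in that of $D$. In (3), the
morphism $V\to S$ is affine, and it is proper by the valuative criterion.
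\end{proof}

\section{Some lemmas on symbols and contractions}\label{sec;symb}

From here to the end of \S\ref{sec;surj} we fix $\sF\in\CI$ and put
\[F=\omega_!\sF,\qquad P=\omega_!\hcube(\sF\otimes\omega^*\G_m).\]
Both lie in $\RSC$, and $P$ is a quotient of $F\otimes\G_m$.

Let $\nu:\Ztr(T)\to\G_m$ be the surjection given by the coordinate. Since
$X\in\Sm$ is normal, the effective correspondences from $X$ to $T$ are the
divisors of the monic polynomials $p\in\sO(X)[z]$ with $p(0)$ a unit, and
\[\nu(\dv p)=(-1)^{\deg p}\,p(0)\]
\cite[Lecture 4]{MVW}. Let $e$ be the endomorphism of $\bcube^{(1)}$ given by
the constant map $1$. Put $\epsilon=\id-e$, and let $L\in\MPST$ be the image of
this idempotent. The sections of $L$ are the admissible correspondences of
degree zero. We have $\nu\circ\epsilon=\nu$.

The first assertion of the next lemma is known. See \cite{RY} for the
computation of $\omega_!\hcube(\bcube^{(1)})$. The use of $z^m-w$ is due to
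R\"ulling \cite[Lem.~2.1]{MS}.

\begin{lemma}\label{lem;L}
The map $\nu:\hcube(L)\to\omega^*\G_m$ is surjective, and $\omega_!\nu$ is an
isomorphism. It induces $\omega_!\hcube(\sF\otimes L)\cong P$.
\end{lemma}

\begin{proof}
Let $\sX$ be proper and $w\in\sO(X)^\times$. By Lemma \ref{lem;val}, there is
an odd $m$ with $|v(w)|\leq m|x|_\sX$ at all valued points. Then
$\dv(z^m-w)-m\dv(z-1)$ lies in $L(\sX)$ and maps to $w$.

A correspondence $X\to T$ of degree zero killed by $\nu$ has the form
$\dv p-\dv q$, where $p,q$ are monic of the same degree and $p(0)=q(0)$ is a
unit. Consider $\dv(p+\xi(q-p))\in\Cor(X\times\A^1_\xi,T)$. At a valued point
of its support with $x$ integral and $v(z)\ne0$, we have
\[-v(\xi)=v\big((p-q)/p\big)\geq|v(z)| .\]
So it is admissible from $X\otimes\bcube$ to $\bcube^{(1)}$, and
$\dv p-\dv q$ vanishes in the direct summand $\omega_!\hcube(L)(X)$ of
$\omega_!\hcube(\bcube^{(1)})(X)$.

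Finally, let $\mathcal C$ be the kernel of $\nu$ on $\hcube(L)$. By
\S\ref{sec;rec}\eqref{it;CI} and right exactness, $P$ is the quotient of
$\omega_!\hcube(\sF\otimes L)$ by the image of
$\omega_!(\sF\otimes\mathcal C)=F\otimes\omega_!\mathcal C=0$.
\end{proof}

For $a\in F(S)$ and $w\in\sO(S)^\times$, the \emph{symbol} $\{a,w\}\in P(S)$ is
the image of the restriction of $a\otimes w$ to the diagonal of $S\times S$. It
is biadditive and compatible with morphisms of schemes. We omit pull-backs
along projections from the notation.

\begin{lemma}\label{lem;symb}\
\begin{enumerate}
\item $P(S)$ is generated by the elements $Z^*\{a,u\}$, where $Y\in\Sm$,
$a\in F(Y)$, $u$ is the coordinate of $T$, and $Z\in\Cor(S,Y\times T)$ is
prime.
\item Let $\Gamma\in\Cor(S,M)$ be prime, and suppose that $w\in\sO(M)^\times$
and $w'\in\sO(S)^\times$ agree on $\Gamma$. Then
$\Gamma^*\{a,w\}=\{\Gamma^*a,w'\}$ for $a\in F(M)$.
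\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $F\otimes\Ztr(T)\to P$ is surjective. In (2), both sides
are the pull-back of $\{a,u\}\in P(M\times T)$ along the graph of
$w|_\Gamma=w'|_\Gamma$, viewed in $\Cor(S,M\times T)$.
\end{proof}

For $H\in\PST$, consider the \emph{contraction} $\uHom_{\PST}(\G_m,H)$. A
section over $X$ is a morphism $\varphi:\Ztr(X)\otimes\G_m\to H$. Since $\nu$
is surjective, $\varphi$ is determined by
\[\varphi(t):=\varphi(\id_X\otimes t)\in H(X\times T).\]
This element vanishes along $t=1$. The natural map $F\to\uHom(\G_m,P)$ sends
$a$ to the morphism with $\varphi(t)=\{a,t\}$.

Let $p\in\sO(X\times T)[z]$ be monic with $p(0)$ a unit. We write $\sigma_p$
for the correspondence from $X\times T$ to itself that is the projection on the
factor $X$ and $\dv p$ on the factor $T$. For $p=z^N-t$, it is the transposed
graph of $(x,t)\mapsto(x,t^N)$, and we write $\Tr_N=\sigma_p^*$.

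\begin{lemma}\label{lem;fix}
If $(-1)^{\deg p}p(0)=t$, then $\sigma_p^*\varphi(t)=\varphi(t)$ for every $H$
and $\varphi$ as above. In particular $\Tr_N\varphi(t)=\varphi(t)$ for odd $N$.
\end{lemma}

\begin{proof}
We have $\sigma_p=(\mathrm{pr}_X\otimes\dv p)\circ\Delta$, with $\Delta$ the
diagonal of $X\times T$. Hence
$\sigma_p^*\varphi(t)=\Delta^*\varphi(\mathrm{pr}_X\otimes\nu(\dv p))$ depends
only on $\nu(\dv p)=t$. The choice $p=z-t$ gives $\sigma_p=\id$.
\end{proof}

\begin{lemma}\label{lem;contr}
If $H\in\RSC_\Nis$, then $\uHom(\G_m,H)\in\RSC_\Nis$.
\end{lemma}

\begin{proof}
A presentation of $\G_m$ exhibits $\uHom(\G_m,H)$ as the kernel of a map from
$H(-\times T)$ to a product of sheaves. So it is a sheaf, and it suffices to
show that $H(-\times T)\in\RSC$. By Lemma \ref{lem;val}(2), any
$b\in H(X\times T)$ has a modulus of the form $\sX\otimes\bcube^{(c)}$. If
$W\in\ulMCor(S\otimes\bcube,\sX)$, then $W\otimes\id_T$ is admissible from
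$(S\times T)\otimes\bcube$ to $\sX\otimes\bcube^{(c)}$. Hence $\sX$ is a
modulus of $b$ as a section of $H(-\times T)$.
\end{proof}

\section{Cancellation for presheaves}\label{sec;inj}

\begin{thm}\label{thm;pre}
The natural map $F\to\uHom_{\PST}(\G_m,P)$ is an isomorphism.
\end{thm}

In this section we prove injectivity. The construction is a variant of
Voevodsky's \cite[\S4]{Voe}, which was adapted to modulus pairs in
\cite[\S3]{MS}. We phrase it as a change of coordinates. We shall not need to
compare different values of $N$.

Let $(x,t,y,u)$ be the coordinates of $X\times T\times Y\times T$, and let
$\theta_N$ be the automorphism
\[(x,t,y,u)\mapsto(x,\,t^Nu,\,y,\,t).\]
Let $j:X\to X\times T$ be the section $t=1$. For
$Z\in\Cor(X\times T,Y\times T)$ we put
\[r_N(Z)=\mathrm{pr}_Y\circ\theta_N(Z)\circ j\in\Cor(X,Y),\]
whenever the cycle $\theta_N(Z)$ is again a finite correspondence.

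\begin{lemma}\label{lem;r}
For $N>c\geq1$, this defines homomorphisms
\[r_N:\MCor(\sX\otimes\bcube^{(c)},\sY\otimes\bcube^{(1)})\to\MCor(\sX,\sY),\]
natural in $\sX,\sY\in\MCor$.
\end{lemma}

\begin{proof}
Let $Z$ be prime and admissible, so that
$|y|_\sY+|v(u)|\leq|x|_\sX+c|v(t)|$ at its valued points. At those with
$v(t^Nu)=0$, this reads
\begin{equation}\label{eq;r}
|y|_\sY+(N-c)|v(t)|\leq|x|_\sX .
\end{equation}
If moreover $x$ is integral, then $v(t)=0$. By Lemma \ref{lem;val}(3), the map
$(x,t^Nu):Z\to X\times T$ is finite. It is onto a component for dimension
reasons, so $\theta_N(Z)$ is a finite correspondence. A valued point of the
support of $r_N(Z)$ lifts, after extending the field, to a point of $Z$ with
$t^Nu=1$. So \eqref{eq;r} shows that $r_N(Z)$ is admissible.

Let $\alpha\in\MCor(\sY,\sY')$ and $\beta\in\MCor(\sX',\sX)$. The composite
$(\alpha\otimes\id)\circ Z\circ(\beta\otimes\id)$ is obtained by intersecting
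the pull-backs of $\beta$, $Z$ and $\alpha$ to
$X'\times X\times Y\times Y'\times T\times T$ and pushing forward along
$X\times Y$. This operation commutes with automorphisms of $T\times T$, in
particular with $\theta_N$. Naturality follows.
\end{proof}

Put $\rho_N(Z)=r_N((\id_Y\otimes\epsilon)\circ Z)$. By Lemma \ref{lem;val}(2),
it is defined for any given $Z$ once $N$ is large. Since $t\mapsto t^N$ has
degree $N$, we have $r_N(\id_{X\times T})=(N+1)\id_X$ and
$r_N(\id_X\otimes e)=N\id_X$. Therefore
\begin{equation}\label{eq;rhoid}
\rho_N(\id_{X\times T})=\id_X .
\end{equation}

\begin{prop}\label{prop;inj}
Let $a_i\in F(Y_i)$ and $Z_i\in\Cor(X\times T,Y_i\times T)$ be finitely many
elements with $\sum Z_i^*\{a_i,u\}=0$ in $P(X\times T)$. Then
$\sum\rho_N(Z_i)^*a_i=0$ in $F(X)$ for $N\gg0$.
\end{prop}

\begin{proof}
For $\sS\in\MCor$, the group $(\sF\otimes\bcube^{(1)})(\sS)$ is the quotient of
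\[\bigoplus_{\sY\in\MCor}\sF(\sY)\otimes_\Z\MCor(\sS,\sY\otimes\bcube^{(1)})\]
by the relations $\alpha^*a\otimes Z=a\otimes((\alpha\otimes\id)\circ Z)$. By
Lemma \ref{lem;r}, for $N>c$ the rule $a\otimes Z\mapsto r_N(Z)^*a$ defines a
map $(\sF\otimes\bcube^{(1)})(\sX\otimes\bcube^{(c)})\to\sF(\sX)$ that is
natural in $\sX$. Restrict it to the direct summand $\sF\otimes L$. Since
$i_0^*=i_1^*$ on $\sF(\sX\otimes\bcube)$, naturality shows that it descends to
\begin{equation}\label{eq;R}
\hcube(\sF\otimes L)(\sX\otimes\bcube^{(c)})\to\sF(\sX).
\end{equation}

Now fix a proper $\sX$ with interior $X$. By Lemma \ref{lem;L} and
\S\ref{sec;rec}\eqref{it;omega},
\[P(X\times T)=\varinjlim_c\ \hcube(\sF\otimes L)
(\sX^{(c)}\otimes\bcube^{(c)}).\]
Represent each $a_i$ by a section of $\sF$ over a proper pair with interior
$Y_i$. For large $c$, the element $\sum a_i\otimes((\id\otimes\epsilon)\circ
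Z_i)$ belongs to the $c$-th term. It represents $\sum Z_i^*\{a_i,u\}$, so it
vanishes after increasing $c$. Apply \eqref{eq;R} for the pair $\sX^{(c)}$ and
any $N>c$.
\end{proof}

If $a\in F(X)$ and $\{a,t\}=0$, then the proposition and \eqref{eq;rhoid} give
$a=0$. This is the injectivity in Theorem \ref{thm;pre}.

\section{Completion of the proof for presheaves}\label{sec;surj}

We call a section over $X\times T$ \emph{constant} if it is pulled back from
$X$. The key statement is the following.

\begin{prop}\label{prop;key}
Let $\beta\in P(X\times T)$. For every $N\gg0$ there are $a\in F(X)$ and
$b\in P(X)$ such that
\[\Tr_N\beta=\{a,t\}+b .\]
\end{prop}

For differential forms, the analogous statement is the extraction of a constant
term: $\Tr_N$ sends $\sum_i t^i(a_i\,dt/t+b_i)$ to $a_0\,dt/t+Nb_0$ once $N$
exceeds all the $|i|$.

We first deduce what we need from the proposition.

\begin{cor}\label{cor;surj}
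Let $\pi:P\to H$ be a morphism in $\PST$, and let
$\varphi\in\uHom(\G_m,H)(X)$. If $\varphi(t)$ lifts to $P(X\times T)$, then
$\varphi(t)=\pi\{a,t\}$ for some $a\in F(X)$.
\end{cor}

\begin{proof}
For large odd $N$, Lemma \ref{lem;fix} and Proposition \ref{prop;key} give
$\varphi(t)=\Tr_N\varphi(t)=\pi\{a,t\}+\pi(b)$. Setting $t=1$ shows that
$\pi(b)=0$.
\end{proof}

The case $\pi=\id$ is the surjectivity in Theorem \ref{thm;pre}.

To prove Proposition \ref{prop;key}, fix a prime correspondence
$Z\in\Cor(X\times T,Y\times T)$. It is a closed subscheme of
$M=X\times T\times Y\times T$, whose points we write as $m=(x,t,y,u)$. Put
\[f=t^Nu,\qquad g=t^N .\]
Suppose that $(x,f):Z\to X\times T$ is finite. Then the image $\Gamma_f$ of $Z$
under the closed immersion $m\mapsto((x,f(m)),m)$ is a prime correspondence
from $X\times T$ to $M$. We write
\[f_*=\Gamma_f^*:H(M)\to H(X\times T)\qquad(H\in\PST),\]
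and similarly for $g$. To avoid a clash with the function $t$ on $M$, we call
$s$ the coordinate of this new copy of $T$.

The next lemma is a relative form of the modulus condition of Rosenlicht and
Serre. The idea is that $(f-s)(g-1)/((f-1)(g-s))$ is close to $1$ at the
boundary of $Z$.

\begin{lemma}\label{lem;key}
Let $H\in\RSC$ and $b\in H(M)$. For $N\gg0$, the maps $(x,f)$ and $(x,g)$ are
finite on $Z$, and $f_*b-g_*b$ is constant.
\end{lemma}

\begin{proof}
Let $\sM$ be a modulus of $b$. Apply Lemma \ref{lem;val} to $Z$, viewed by
means of $(m,u)$ as a correspondence from $X\otimes\bcube^{(1)}$ to
$\sM\otimes\bcube^{(1)}$. We get $c\geq1$ such that
\begin{equation}\label{eq;c}
|m|_\sM+|v(u)|\leq c|v(t)|
\end{equation}
at all valued points of $Z$ with $x$ integral. Let $N\geq2c$. On
$Z\times T_s\times\A^1_\xi$ consider the function
\begin{align*}
h&=(1-\xi)(f-s)(g-1)+\xi(f-1)(g-s)\\
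 &=(f-s)(g-1)-\xi(s-1)(f-g),
\end{align*}
and let $V$ be its zero locus. We claim that
\begin{equation}\label{eq;xi}
c|v(t)|\leq|\xi|_{\bcube}
\end{equation}
at every valued point of $V$ with $(x,s)\in X\times T$ integral.

We may assume $v(t)\neq0$. By \eqref{eq;c}, both $v(f)$ and $v(g)$ have the
sign of $v(t)$ and absolute value at least $c|v(t)|$. As $v(s)=0$, the
valuation of $(f-s)(g-1)$ is $0$ if $v(t)>0$, and it is $v(f)+v(g)$ if
$v(t)<0$. The valuation of $\xi(s-1)(f-g)$ is at least
$v(\xi)+\min(v(f),v(g))$. In both cases $h=0$ gives
$-v(\xi)\geq\min(|v(f)|,|v(g)|)$, which proves \eqref{eq;xi}.

By \eqref{eq;xi} and Lemma \ref{lem;val}(3), $V$ is finite over
$X\times T_s\times\A^1$. In particular $h\ne0$, and $W=\dv(h)$ is a finite
correspondence from $X\times T_s\times\A^1$ to $M$. By \eqref{eq;c} and
\eqref{eq;xi}, it lies in $\ulMCor((X\times T)\otimes\bcube,\sM)$. Intersection
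with Cartier divisors that meet properly is commutative on the level of cycles
\cite[Th.~2.4, Case~1]{Ful}. Hence, as cycles on $Z\times T_s$,
\[W\circ i_0=\dv(f-s)+\dv(g-1),\qquad W\circ i_1=\dv(g-s)+\dv(f-1).\]
All four divisors are supported in $V$, so they are finite over $X\times T_s$.
This gives the first assertion, and $\dv(f-s)=\Gamma_f$,
$\dv(g-s)=\Gamma_g$. The other two divisors do not involve $s$, so as
correspondences they factor through $X\times T_s\to X$. The second assertion
now follows from $(W\circ i_0)^*b=(W\circ i_1)^*b$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop;key}]
By Lemma \ref{lem;symb}(1), we may assume that $\beta=Z^*\{a,u\}$ with $Z$ as
above and $a\in F(Y)$. Composition with the transposed graph of a finite
surjective morphism is push-forward of cycles. So
$\mathrm{pr}_{Y\times T}\circ\Gamma_g=Z\circ\sigma_{z^N-t}$, that is,
$\Tr_N\beta=g_*\{a,u\}$.

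Take $N$ so large that Lemma \ref{lem;key} applies to the three sections
\[a\in F(M),\qquad\{a,t\}\in P(M),\qquad\{a,u\}\in P(M),\]
none of which depends on $N$. Its conclusion then holds for
$\{a,f\}=N\{a,t\}+\{a,u\}$ as well. Modulo constant sections, we get
\begin{align*}
\Tr_N\beta&=g_*\{a,f\}-g_*\{a,g\}\\
&\equiv f_*\{a,f\}-g_*\{a,g\}=\{f_*a-g_*a,\ s\}.
\end{align*}
The last equality is Lemma \ref{lem;symb}(2), since $f=s$ on $\Gamma_f$ and
$g=s$ on $\Gamma_g$. Finally $f_*a-g_*a$ is constant, again by Lemma
\ref{lem;key}.
\end{proof}

\section{Implications for reciprocity sheaves}\label{sec;sheaf}

The next lemma lets us pass from $P$ to its sheafification. It is an explicit
case of the device that Voevodsky uses to study open subsets of the affine
line; see \cite[Lecture 22]{MVW}.

\begin{lemma}\label{lem;move}
Let $V\subset X\times T$ be a dense open subset. After replacing $X$ by a dense
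open subset and restricting $V$ to it, there is $\sigma\in\Cor(X\times T,V)$
such that
\[\sigma^*(\varphi(t)|_V)=\varphi(t)\]
for all $H\in\PST$ and $\varphi\in\uHom(\G_m,H)(X)$.
\end{lemma}

\begin{proof}
After shrinking $X$, the complement of $V$ lies in the zero locus of a monic
$q\in\sO(X)[z]$ with $q(0)$ a unit. Multiplying by $z-1$ if necessary, we may
assume that $\deg q$ is odd. Then
\[p(z)=1+q(z)\Big(z+\frac{t-1}{q(0)}\Big)\]
is monic of even degree, satisfies $p(0)=t$, and has no common zero with $q$.
So $\sigma_p$ factors through $V$, and Lemma \ref{lem;fix} applies.
\end{proof}

\begin{thm}\label{thm;one}
For $F\in\RSC_\Nis$, the map $\lambda^1_F:F\to\uHom(\G_m,F\tw1)$ is an
isomorphism.
\end{thm}

\begin{proof}
Take $\sF=\tF$ in the preceding sections, and let $\pi:P\to\aV P=F\tw1$ be the
canonical map. It is bijective on generic stalks, because fields are henselian.
By Lemma \ref{lem;contr} and \S\ref{sec;rec}\eqref{it;Saito}, it suffices to
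show that $\lambda_F^1$ is bijective at the generic point of each $X\in\Sm$. We
may therefore shrink $X$ freely.

Let $a\in F(X)$ satisfy $\pi\{a,t\}=0$. Then $\{a,t\}$ vanishes in $P(V)$ for
some dense open $V\subset X\times T$. By Lemma \ref{lem;move} with $H=P$, it
vanishes in $P(X\times T)$ after shrinking $X$. So $a=0$ by Theorem
\ref{thm;pre}.

Let $\varphi\in\uHom(\G_m,F\tw1)(X)$. On some dense open $V$ we have
$\varphi(t)|_V=\pi(\beta)$ with $\beta\in P(V)$. By Lemma \ref{lem;move} with
$H=F\tw1$, we have $\varphi(t)=\pi(\sigma^*\beta)$ after shrinking $X$. By
Corollary \ref{cor;surj}, $\varphi$ is in the image of $\lambda_F^1$.
\end{proof}

The rest is formal, much as in \cite[\S5]{MS}.

\begin{proof}[Proof of Theorem \ref{thm;main}]
Since $F\otimes\G_m\to F\tw1$ is surjective after sheafification, the second
map in
\begin{multline*}
\Hom(F,G)\xrightarrow{\iota_{F,G}}\Hom(F\tw1,G\tw1)\\
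\to\Hom(F\otimes\G_m,G\tw1)=\Hom(F,\uHom(\G_m,G\tw1))
\end{multline*}
is injective. The composite is composition with $\lambda^1_G$, which is
bijective by Theorem \ref{thm;one}. Hence $\iota_{F,G}$ is bijective.

Likewise $\sK_n^M$ is a sheaf quotient of $\G_m^{\otimes n}$, so the second map
in
\[F\xrightarrow{\lambda_F^n}\uHom(\sK_n^M,F\tw n)\to
\uHom(\G_m^{\otimes n},F\tw n)\]
is injective. By \S\ref{sec;rec}\eqref{it;twist}, the composite is the
composite of the maps
\[\uHom(\G_m^{\otimes i},F\tw i)\to
\uHom(\G_m^{\otimes i},\uHom(\G_m,F\tw{i+1})),\qquad 0\le i<n,\]
induced by $\lambda^1_{F\tw i}$. These are isomorphisms by Theorem
\ref{thm;one}. Hence so is $\lambda_F^n$.
\end{proof}

\section{Implications for modulus sheaves}\label{sec;mod}

For $\sH\in\MPST$, let $\sH^{sp}$ be the image of
$\sH\to\omega^*\omega_!\sH$. We call $\sH$ \emph{semipure} if $\sH=\sH^{sp}$.
Put
\[\sF\otimes^{sp}_{\CI}\sG=\hcube(\sF\otimes\sG)^{sp},\qquad
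\sF\otimes^{\Nis,sp}_{\CI}\sG=a_\Nis(\sF\otimes^{sp}_{\CI}\sG).\]
Here $a_\Nis$ is the sheafification on $\MPST$. It satisfies
$\omega_!a_\Nis=\aV\omega_!$ \cite[Prop.~1.4.1]{KSY2}, and it preserves the
semipure objects of $\CI$ \cite[Th.~0.4]{Sai}.

For a semipure $\sH\in\CI$, put $\gamma\sH=\uHom_{\MPST}(\omega^*\G_m,\sH)$.
This object lies in $\CI$, and adjunction gives an inclusion
\begin{equation}\label{eq;gamma}
\gamma\sH\subset\uHom_{\MPST}(\omega^*\G_m,\omega^*\omega_!\sH)
=\omega^*\uHom_{\PST}(\G_m,\omega_!\sH).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm;mod}]
First let $\sH=\tF\otimes^{\Nis,sp}_{\CI}\omega^*\G_m$, so that
$\omega_!\sH=F\tw1$. By \eqref{eq;gamma} and Theorem \ref{thm;one}, the map
\eqref{eq;mod2} becomes an inclusion $\tF\subset\gamma\sH$ of subobjects of
$\omega^*F$. It is an equality, because $\tF$ is the largest subobject that
lies in $\CI$.

Next let $\sH=\sF\otimes^{sp}_{\CI}\omega^*\G_m$ and $F=\omega_!\sF$, so that
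$\omega_!\sH=P$. By \eqref{eq;gamma} and Theorem \ref{thm;pre}, the map
\eqref{eq;mod1} becomes an inclusion $\sF^{sp}\subset\gamma\sH$ of subobjects
of $\omega^*F$. Let $a\in\gamma\sH(\sX)\subset F(X)$. Then
$\{a,t\}\in\sH(\sX\otimes\bcube^{(1)})$. The map
$\sF\otimes\bcube^{(1)}\to\sH$ is surjective by Lemma \ref{lem;L}. Hence
\[\{a,t\}=\sum Z_i^*\{a_i,u\}\]
with $a_i\in\sF(\sY_i)$ and
$Z_i\in\MCor(\sX\otimes\bcube^{(1)},\sY_i\otimes\bcube^{(1)})$. By Proposition
\ref{prop;inj} and \eqref{eq;rhoid}, we have $a=\sum\rho_N(Z_i)^*a_i$ in $F(X)$
for $N\gg0$. By Lemma \ref{lem;r}, $\rho_N(Z_i)\in\MCor(\sX,\sY_i)$. So
$a\in\sF^{sp}(\sX)$.
\end{proof}

\begin{remark}
The statements in \cite{MS} are partly written with $L$, called
$\bcube^{(1)}_{red}$ there, and they concern the left Kan extensions $\tau_!$
to all modulus pairs. Neither makes a difference.

By Lemma \ref{lem;L}, we have $\hcube(L)^{sp}=\omega^*\G_m$ and
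$\sF\otimes^{sp}_{\CI}L=\sF\otimes^{sp}_{\CI}\omega^*\G_m$. So $L$ and
$\omega^*\G_m$ have the same morphisms to any semipure object of $\CI$. Let
$\sH$ be such an object and $\sX$ any modulus pair. There are proper pairs
$\sX_m$, obtained from one compactification of $\sX$ by giving the new boundary
multiplicity $m$, such that
\[\tau_!\sH(\sX\otimes\sY)=\varinjlim_m\sH(\sX_m\otimes\sY)\]
for all proper $\sY$ \cite[Lem.~1.4(5), Rem.~1.5]{Sai}. As a functor of $\sY$,
this is again a semipure object of $\CI$. Since $L$ is a direct summand of a
representable presheaf, it follows that
\[\tau_!\gamma\sH=\uHom(\tau_!L,\tau_!\sH)
=\uHom(\tau_!\omega^*\G_m,\tau_!\sH).\]
Applying $\tau_!$ to \eqref{eq;mod1} and \eqref{eq;mod2} therefore gives
\cite[Th.~3.4]{MS} and \cite[Th.~0.4]{MS} as they are stated.
\end{remark}

\end{document}
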